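\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\Remark{\medskip\noindent{\bf Remark: }}
\def\Remarks{\medskip\noindent{\bf Remarks: }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\var}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}

\begin{document}

\title[A short proof of lower bounds for the Boltzmann equation]
{A short proof of the quantitative lower bounds for the full Boltzmann equation in the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Mouhot's theorem that a mild solution of the cutoff Boltzmann equation in the torus, with controlled local mass, energy and entropy, immediately lies above a global Maxwellian. The main point is that collisions and transport each give a linear inequality for $\log^+(1/f)$. The proof does not iterate the Duhamel formula, and it uses no compactness, no continuity of the solution and no pointwise lower bound on the initial datum. We also prove the companion theorem for non-cutoff kernels, including the endpoint exponent.
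\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the two main theorems of Mouhot~\cite{M}, which bound solutions of the Boltzmann equation from below, uniformly in time and space.

\subsection{Motivation}

Let $N\ge2$ and $\T^N=\R^N/\mathbb Z^N$. We consider solutions $f(t,x,v)\ge0$ on $[0,T)\times\T^N\times\R^N$, $0<T\le\infty$, of
\[
\partial_tf+v\cdot\nabla_xf=Q(f,f)
=\int_{\R^N\times\Sp^{N-1}}\Phi(|v-v_*|)\,b(\cos\theta)\,(f'f'_*-ff_*)\,dv_*\,d\sigma .
\]
Here $f',f'_*,f_*$ are the values of $f(t,x,\cdot)$ at $v',v'_*,v_*$, where
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,
\]
and $\theta\in[0,\pi]$ is the angle between $\sigma$ and $v-v_*$. The kernels are those of~\cite{M}. For some $\gamma\in(-N,1]$, the function $\Phi(z)$ lies between two positive multiples of $z^\gamma$, or between two positive multiples of $\max(1,z)^\gamma$. We call $\Phi$ \emph{singular} in the first case when $\gamma<0$. The function $b$ is continuous for $\theta\in(0,\pi]$, positive for $\theta\in(0,\pi)$, and
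\[
b(\cos\theta)\sin^{N-2}\theta\sim b_0\,\theta^{-1-\nu}\quad\text{as }\theta\to0,\qquad b_0>0,\quad \nu<2 .
\]
The kernel is \emph{cutoff} if $\nu<0$ and \emph{non-cutoff} otherwise.

For spatially homogeneous solutions, Carleman~\cite{C} showed that collisions spread a lower bound from a ball to all velocities. Pulvirenti and Wennberg~\cite{PW} produced the first ball from the mass, energy and entropy, and reached a Maxwellian bound. The theorems of~\cite{M} extend this to the torus. Such bounds are a hypothesis of the entropy method for convergence to equilibrium~\cite{DV,L}.

Dependence on $x$ brings a real difficulty. The ball found at the point $x$ has a centre which depends on $x$, and colliding particles arrive from different places. Thus the induction in~\cite[Proposition~3.2]{M} controls $f(s,x+sv',v')$, while the gain term along the characteristic of velocity $v$ involves $f(s,x+sv,v')$. Briant~\cite[Section~1.1]{B} observed that the argument tacitly uses a lower bound on the initial datum which is uniform in $x$. His own proof, which also covers convex domains and needs no lower bound on the local density, either keeps that assumption or uses continuity of the solution and compactness. The proof below needs neither.

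Without cutoff, Imbert, Mouhot and Silvestre~\cite{IMS} obtained a Gaussian bound for classical solutions when $\gamma+\nu\in[0,2]$. In that setting their result is stronger than Theorem~\ref{th:nc}; it rests on the weak Harnack inequality of~\cite{IS}. See~\cite{HST} for initial data with vacuum.

\subsection{Statement of the results}

We assume, for all $(t,x)$,
\begin{equation}\label{eq:hyd}
\int f\,dv\ge\varrho>0,\qquad \int(1+|v|^2)f\,dv\le E,\qquad \Big|\int f\log f\,dv\Big|\le H .
\end{equation}
If $\Phi$ is singular we also assume, for some $p>N/(N+\gamma)$,
\begin{equation}\label{eq:lp}
\|f(t,x,\cdot)\|_{L^p}\le P .
\end{equation}
If $\nu\ge0$ we also assume, with $\tilde\gamma=(2+\gamma)^+$,
\begin{equation}\label{eq:reg}
\|f(t,x,\cdot)\|_{W^{2,\infty}}\le W,\qquad \int|v|^{\tilde\gamma}f\,dv\le E' .
\end{equation}
We call these the \emph{a priori bounds}. Mild solutions are those given by the Duhamel formula along characteristics; see Definitions~\ref{def:c} and~\ref{def:nc}.

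\begin{theorem}[{\cite[Theorem~1.1]{M}}]\label{th:c}
Let $\nu<0$, let $f$ be a mild solution satisfying the a priori bounds, and let $\tau\in(0,T)$. There are $C_1,C_2>0$, depending only on $\tau$, $N$, the kernel and the a priori bounds, such that
\[
f(t,x,v)\ge C_1e^{-C_2|v|^2}\qquad\text{on }[\tau,T)\times\T^N\times\R^N .
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{M}}]\label{th:nc}
Let $0\le\nu<2$, let $f$ be a mild solution satisfying the a priori bounds, and let $\tau\in(0,T)$. There are $C_1,C_2>0$, depending only on $\tau$, $N$, the kernel and the a priori bounds, such that
\[
f(t,x,v)\ge C_1e^{-C_2|v|^K}\qquad\text{on }[\tau,T)\times\T^N\times\R^N,
\]
where $K=2\log_2\big(2+\frac{2\nu}{2-\nu}\big)$. In particular $K=2$ if $\nu=0$.
\end{theorem}

\Remarks
1. The inequalities hold for every $t$ and almost every $(x,v)$. They hold at every point if the Duhamel formula holds on every characteristic. All constants are computable.

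2. For $\nu>0$, the statement in~\cite{M} allows only exponents strictly larger than $K$.

3. The applications in~\cite[Section~5]{M} use only these two statements, so we do not repeat them.

\subsection{Methods of proof}

We keep Carleman's plan: bound $f$ from below on a ball, then spread the bound. The simplifications are the following.
\begin{enumerate}
\item We work with $u=\log^+(1/f)$ and $w=\log^+(1/Q^+)$, where $Q^+$ is the gain term. By Jensen's inequality, $w$ is bounded by an integral of $u$ over velocities. By a one-variable inequality along characteristics, $u\le2w$ up to an integrable error. Both relations are linear, so they can be chained at a fixed point $(t,x)$ and then integrated. This replaces the iterated Duhamel formula and removes the difficulty described above.
\item The spreading estimate is proved by the triangle inequality. It replaces the asymptotic expansion of a Carleman integral in~\cite[Lemma~2.4]{M}. We lose a power of the small parameter, which is harmless.
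\item Without cutoff, the a priori bounds make $f$ H\"older continuous, which gives the first ball at once. All values of $\nu$ then lead to one scalar recursion, with no tuned sequence of time steps.
\end{enumerate}
Bounding an average of the logarithm and then applying Jensen's inequality is an idea from parabolic theory, due to Nash~\cite{N} and Fabes and Stroock~\cite{FS}; see~\cite{DN} for the Kolmogorov equation. Lemma~\ref{lem:up} is a version of the lemma of~\cite{PW} on the iterated gain term. Treating grazing collisions as an error comes from~\cite{M}, and the path used for H\"older continuity is H\"ormander's commutator~\cite{H}. All lemmas are proved here. We quote only two classical changes of variables.

Section~\ref{sec:tools} contains the estimates at fixed $(t,x)$. Theorem~\ref{th:c} is proved in Section~\ref{sec:c} and Theorem~\ref{th:nc} in Section~\ref{sec:nc}.

\subsection{Notation}

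We write $B(m,r)$ for an open ball, $B_r=B(0,r)$, $\jv=(1+|v|^2)^{1/2}$, and $|X|$ for the measure of $X$. The positive constants $c,C$ may change from line to line. Unless stated otherwise they depend only on $\tau$, $N$, the kernel and the a priori bounds. We may and do assume $\tau\le1$. For $0\le\var<\pi/4$ put
\[
Q^+_\var=\int_{\theta\ge\var}\Phi\,b\,f'f'_*\,dv_*\,d\sigma,\qquad
L_\var=\int_{\theta\ge\var}\Phi\,b\,f_*\,dv_*\,d\sigma,
\]
and write $Q^+,L$ when $\var=0$.

A \emph{characteristic} is a line $t\mapsto(t,x+tv,v)$. We say that $Df=q-\lambda f$ on it if, as functions of $t$, $q$ and $\lambda$ are locally integrable and
\[
f(t)=f(0)\,e^{-\int_0^t\lambda}+\int_0^te^{-\int_s^t\lambda}\,q(s)\,ds\qquad\text{for all }t\in[0,T).
\]

\section{Functional toolbox}\label{sec:tools}

In this section $(t,x)$ is fixed and $f$ is a function of $v$ alone. For a measurable set $X\subset\R^N$ let
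\[
G_X(v)=\big|\{(v_*,\sigma):\ v'\in X,\ v'_*\in X\}\big| .
\]
If $X\subset B_R$, conservation of energy gives $v,v_*\in B_{2R}$ for these collisions. So $G_X\le CR^N$, and $G_X$ vanishes outside $B_{2R}$.

The pre-postcollisional change of variables~\cite[Chapter~1]{V} gives, for $\varphi\ge0$,
\begin{equation}\label{eq:weak}
\int G_X\,\varphi\,dv=\int_{X\times X}\int_{\Sp^{N-1}}
\varphi\Big(\frac{v_1+v_2}2+\frac{|v_1-v_2|}2\sigma\Big)\,d\sigma\,dv_1\,dv_2 .
\end{equation}
Carleman's representation~\cite[Lemma~A.1]{S} states that, for every $v$ and $F\ge0$,
\begin{equation}\label{eq:carl}
\int F(v',v'_*)\,dv_*\,d\sigma
=\int_{\R^N}\int_{v+(v'-v)^\perp}\frac{2^{N-1}F(v',v'_*)}{|v'-v|\,|v'-v'_*|^{N-2}}\,dv'_*\,dv' .
\end{equation}
The roles of $v'$ and $v'_*$ can be exchanged by $\sigma\mapsto-\sigma$. In particular, changing $f$ on a null set does not change $Q^+_\var(v)$ for any $v$. We also use that $|v'-v'_*|=|v-v_*|$, that
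\begin{equation}\label{eq:geo}
\begin{gathered}
|v'-v_*|=|v'_*-v|=|v-v_*|\cos(\theta/2),\\
|v'_*-v_*|=|v'-v|=|v-v_*|\sin(\theta/2),
\end{gathered}
\end{equation}
and that, for a unit vector $\omega$ and an interval $I\subset[-\frac12,\frac12]$,
\begin{equation}\label{eq:band}
|\{\sigma\in\Sp^{N-1}:\ \sigma\cdot\omega\in I\}|\ge c\,|I| .
\end{equation}

\subsection{The cutoff case}

The first three lemmas hold for all $\nu<2$. The first one is standard.

\begin{lemma}\label{lem:hyd}
We have $\Phi*f(v)\le C\jv$. There are constants $R_0\ge1$ and $\ell,\mu>0$, depending only on $N,\varrho,E,H$, such that $A=\{v\in B_{R_0}:f(v)\ge\ell\}$ has measure at least $\mu$.
\end{lemma}

\begin{proof}
We have $\Phi(z)\le C(1+z)$, except for singular $\Phi$ and $z<1$. That part is bounded by~\eqref{eq:lp} and H\"older's inequality. This proves the first claim.

Since $f\log(1/f)\le|v|^2f+e^{-|v|^2}$, we have $\int f\log^+f\le C$. Hence, for $M>1$,
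\[
\varrho\le E/R_0^2+\ell\,|B_{R_0}|+C/\log M+M|A| .
\]
Choose $R_0,\ell,M$ so that each of the first three terms is at most $\varrho/4$.
\end{proof}

The next lemma is the spreading property.

\begin{lemma}\label{lem:spread}
Let $r>0$, $0<\xi\le1/4$ and $|v-m|\le\sqrt2(1-\xi)r$. Then $G_{B(m,r)}(v)\ge c\,\xi^{N+1}r^N$. If $f\ge a$ on $B(m,r)$, then for all $0\le\var<\pi/4$,
\[
Q^+_\var(v)\ge c\,\xi^{N+2}\min(r,1)^{N+1}a^2 .
\]
\end{lemma}

\begin{proof}
Consider the collisions with
\[
|v_*-m|<\xi r/4,\qquad |v-v_*|\ge\xi r/8,\qquad |\cos\theta|\le\xi/4 .
\]
By~\eqref{eq:band} they have measure at least $c\,\xi^{N+1}r^N$. For each of them, $\cos(\theta/2)$ and $\sin(\theta/2)$ are at most $(1+\xi/8)/\sqrt2$, and $|v-v_*|\le\sqrt2(1-3\xi/4)r$. So by~\eqref{eq:geo} both $|v'-m|$ and $|v'_*-m|$ are at most
\[
\xi r/4+(1+\xi/8)(1-3\xi/4)\,r<r .
\]
This proves the first claim. On these collisions $\pi/4\le\theta\le3\pi/4$, so $b\ge c$. Also $\Phi(z)\ge c\min(z,z^{-N})$ for all $z$, so $\Phi\ge c\min(\xi r,r^{-N})$ on them. The second claim follows.
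\end{proof}

Two collisions lead from a set of positive measure to a ball. Define $\delta_0<R_0$ by $|B_{8\delta_0}|=\mu/2$.

\begin{lemma}\label{lem:up}
Let $A\subset B_{R_0}$ with $|A|\ge\mu$. There are a set $Y\subset B_{2R_0}$ and a point $m\in B_{R_0}$ such that $G_A\ge c$ on $Y$, and $G_Y\ge c$ almost everywhere on $B(m,\delta_0)$.
\end{lemma}

\begin{proof}
The pairs $(v_1,v_2)\in A\times A$ with $|v_1-v_2|\ge8\delta_0$ have measure at least $\mu^2/2$. Cover $B_{R_0}$ by $C$ balls of radius $\delta_0$ centred in $B_{R_0}$. One of them, $B(m,\delta_0)$, contains the midpoints of a set of such pairs of measure at least $c$. For these pairs the sphere with diameter $[v_1,v_2]$ has radius in $[4\delta_0,R_0]$ and centre within $\delta_0$ of $m$.

Fix a unit vector $\omega$ and an interval $I\subset[-\delta_0,\delta_0]$. Apply~\eqref{eq:weak} to the indicator of the slab $\{(v-m)\cdot\omega\in I\}$, and keep only the pairs above. By~\eqref{eq:band}, the integral of $G_A$ over the slab is at least $c|I|$. So $G_A$ has integral at least $c_1>0$ over almost every hyperplane normal to $\omega$ which meets $B(m,\delta_0)$.

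Recall that $G_A\le C$ and that $G_A$ vanishes outside $B_{2R_0}$. Let $Y=\{G_A\ge c_2\}$, with $c_2$ so small that the complement of $Y$ contributes at most $c_1/2$ to the integral over any hyperplane. Then each of the hyperplanes above meets $Y$ in $(N-1)$-dimensional measure at least $c$. In particular $|Y|\ge c$.

By Fubini's theorem, for almost every $v\in B(m,\delta_0)$ this applies to $v+\omega^\perp$ for almost every $\omega$. The weight in~\eqref{eq:carl} is at least $c$ when $v,v',v'_*\in B_{2R_0}$. Hence $G_Y(v)\ge c|Y|\ge c$.
\end{proof}

Now let $\nu<0$ and put
\[
u=\log^+(1/f),\qquad w=\log^+(1/Q^+),
\]
both with values in $[0,\infty]$.

\begin{lemma}\label{lem:jensen}
If $X\subset B_R$ and $G_X(v)\ge\alpha>0$, then
\[
w(v)\le C\Big(1+\int_Xu\Big),
\]
where $C$ depends only on $R$, $\alpha$, $N$ and the kernel.
\end{lemma}

\begin{proof}
Among the collisions with $v',v'_*\in X$, discard those with $|v-v_*|<\eta$ or $\theta\notin[\eta,\pi-\eta]$. They have measure at most $C\eta$. So we can fix $\eta=\eta(R,\alpha,N)$ such that the remaining set $\Gamma$ has measure at least $\alpha/2$.

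On $\Gamma$ we have $\Phi b\ge c$, and the weight in~\eqref{eq:carl} is bounded, by~\eqref{eq:geo}. Thus $\int_\Gamma u(v')\le C\int_Xu$, and likewise for $v'_*$. Since $f\ge e^{-u}$, Jensen's inequality gives
\[
Q^+(v)\ge c\int_\Gamma e^{-u(v')-u(v'_*)}\ge c\,|\Gamma|\exp\Big(-\frac C{|\Gamma|}\int_Xu\Big).\qedhere
\]
\end{proof}

\subsection{The non-cutoff case}

Let $0\le\nu<2$ and $0<\var<\pi/4$. As in~\cite{M} we write
\begin{equation}\label{eq:split}
Q(f,f)=Q^+_\var+Q^1_\var-(L_\var-S_\var)f,\qquad
Q^1_\var=\mathrm{p.v.}\int_{\theta<\var}\Phi\,b\,f'_*\,(f'-f)\,dv_*\,d\sigma .
\end{equation}
The term $S_\var$ stands for $\int_{\theta<\var}\Phi\,b\,(f'_*-f_*)$. In~\cite{M} it is defined, for every admissible $\Phi$, by the formula which the cancellation lemma~\cite[Lemma~1]{ADVW} gives for powers:
\[
S_\var=|\Sp^{N-2}|\Big(\int_0^\var\big(\cos^{-N-\gamma}(\theta/2)-1\big)\,b(\cos\theta)\sin^{N-2}\theta\,d\theta\Big)\,\Phi*f .
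\]
We adopt the same convention. We use only its consequence $|S_\var|\le C\,\Phi*f$, so the sign and the exact form of $S_\var$ play no role.

Put $\lambda(\var)=\var^{-\nu}$ if $\nu>0$, and $\lambda(\var)=\log(1/\var)$ if $\nu=0$.

\begin{lemma}\label{lem:nc}
For $0<\var\le1/3$,
\[
L_\var+|S_\var|\le C\lambda(\var)\jv,\qquad
|Q^1_\var|\le C\var^{2-\nu}\jv^3,\qquad
Q^+_{1/3}\le C\jv .
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{lem:hyd} and $\int_{\theta\ge\var}b\,d\sigma\le C\lambda(\var)$.

For the others use~\eqref{eq:carl} with $v'_*$ as the outer variable. Put $\rho=|v'_*-v|$ and $v'=v+h$, where $h\perp v'_*-v$. Then $\tan(\theta/2)=|h|/\rho$ and $|v-v_*|^2=\rho^2+|h|^2$. For $\theta\le\pi/2$, that is $|h|\le\rho$, the weight in~\eqref{eq:carl} is at most $C\rho^{1-N}$, and
\[
\Phi(|v-v_*|)\le C\Phi(\rho),\qquad b\le C(|h|/\rho)^{1-N-\nu}.
\]
The kernel is even in $h$. So in $Q^1_\var$ we may replace $f'-f$ by $\frac12\big(f(v+h)+f(v-h)\big)-f(v)$, which is at most $CW|h|^2$ in absolute value. This gives
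\[
|Q^1_\var|\le C\int f'_*\,\Phi(\rho)\rho^\nu\int_{|h|\le\var\rho}|h|^{3-N-\nu}\,dh\,dv'_*
\le C\var^{2-\nu}\int f'_*\,\Phi(\rho)\rho^2\,dv'_* .
\]
The last integral is at most $C\jv^3$: use Lemma~\ref{lem:hyd} for $\rho\le1$, and~\eqref{eq:hyd}, \eqref{eq:reg} and $\tilde\gamma\le3$ for $\rho>1$.

Finally, $b$ is bounded for $\theta\ge1/3$. By the symmetry $\sigma\mapsto-\sigma$ and $f\le W$,
\[
Q^+_{1/3}\le C\int_{\theta\le\pi/2}\Phi\,f'f'_*\,dv_*\,d\sigma
\le C\int f'_*\,\Phi(\rho)\,dv'_*\le C\jv.\qedhere
\]
\end{proof}

\section{Proof of the lower bound in the cutoff case}\label{sec:c}

\begin{definition}\label{def:c}
For $\nu<0$, a measurable $f\ge0$ is a mild solution if $Df=Q^+-Lf$ on almost every characteristic.
\end{definition}

By Lemma~\ref{lem:hyd} we have $L\le C\jv$. Hence, on these characteristics,
\begin{equation}\label{eq:duh}
f(t,x,v)\ge\int_{t_0}^te^{-C\jv(t-s)}\,Q^+\big(s,x-(t-s)v,v\big)\,ds,\qquad 0\le t_0\le t<T .
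\end{equation}
This is all we use of the equation. Inequalities are meant almost everywhere until the remark which ends this section.

\begin{proposition}\label{prop:ball}
We have $f\ge c$ on $[\tau/2,T)\times\T^N\times B_1$.
\end{proposition}

\begin{proof}
Let $h=\tau/6$ and $R=4R_0$. In Steps 1 and 2 we fix an interval $J=[t_0,t_0+h]\subset[0,T)$. The constants do not depend on $t_0$.

\smallskip\noindent
{\bf Step 1: Along characteristics.}
We claim that there is $\psi\ge0$ such that
\begin{equation}\label{eq:psi}
u\le2w+\psi\quad\text{on }J\times\T^N\times B_R,\qquad
\int_{J\times\T^N\times B_R}\psi\le C .
\end{equation}
On a characteristic with $|v|<R$, let $y(t)=\int_{t_0}^tQ^+\,ds$. Then $\dot y=Q^+$, and $f\ge cy$ by~\eqref{eq:duh}. Where $y>1$ we have $u\le C$. Where $\dot y=0$, which includes almost all times with $y=0$, we have $w=\infty$. At the remaining times
\[
\log\frac1y=2\log\frac1{\dot y}+2\log\frac{\dot y}{\sqrt y}\le2w+\frac{2\dot y}{\sqrt y}.
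\]
So the first part of~\eqref{eq:psi} holds with $\psi=C+2\dot y\,y^{-1/2}\mathbf 1_{0<y\le1}$. The last term has integral at most $2\int_0^1y^{-1/2}dy=4$ on each characteristic. The second part follows because free transport preserves Lebesgue measure.

\smallskip\noindent
{\bf Step 2: At a fixed point $(t,x)$.}
Take $(t,x)\in J\times\T^N$ at which $u\le2w+\psi$ for almost every $v\in B_R$. With the sets of Lemmas~\ref{lem:hyd} and~\ref{lem:up}, put
\[
X_0=A,\qquad X_1=Y,\qquad X_j=B\big(m,1.06^{\,j-2}\delta_0\big)\quad(2\le j\le n),
\]
where $n$ is the first index for which the radius exceeds $R_0+1$. The sets depend on $(t,x)$, but $n$ does not. They all lie in $B_R$, and $X_n\supset B_1$.

We have $G_{X_j}\ge c$ on $X_{j+1}$. For $j\le1$ this is Lemma~\ref{lem:up}. For $j\ge2$ it is Lemma~\ref{lem:spread} with $\xi=1/4$, since $1.06<3\sqrt2/4$. So Lemma~\ref{lem:jensen} and~\eqref{eq:psi} give
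\[
w\le C\Big(1+\int_{X_j}u\Big)\ \text{ on }X_{j+1},\qquad
\int_{X_{j+1}}u\le C\Big(1+\int_{X_j}u+\int_{B_R}\psi\Big).
\]
Since $f\ge\ell$ on $X_0$, we have $\int_{X_0}u\le C$. After $n$ steps we obtain
\begin{equation}\label{eq:Psi}
w(t,x,v)\le\Psi(t,x):=C\Big(1+\int_{B_R}\psi(t,x,\cdot)\Big)\qquad\text{for }v\in B_1 .
\end{equation}
By~\eqref{eq:psi}, $\int_{J\times\T^N}\Psi\le C$.

\smallskip\noindent
{\bf Step 3: Uniformity in $(t,x)$.}
Let $t\ge2h$ and $J=[t-2h,t-h]$. For $v\in B_1$, \eqref{eq:duh} and~\eqref{eq:Psi} give $f(t,x,v)\ge c\int_Je^{-\Psi(s,x-(t-s)v)}ds$. By Jensen's inequality,
\[
u(t,x,v)\le C+\frac1h\int_J\Psi\big(s,x-(t-s)v\big)\,ds .
\]
Integrate over $v\in B_1$ and take $x-(t-s)v$ as the new variable. Since $h\le t-s\le1/3$, this map is one-to-one into $\T^N$, with Jacobian at least $h^N$. Hence
\[
\int_{B_1}u(t,x,v)\,dv\le C+h^{-N-1}\int_{J\times\T^N}\Psi\le C .
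\]
By Lemma~\ref{lem:spread}, $G_{B_1}\ge c$ on $B_1$. So Lemma~\ref{lem:jensen} gives $Q^+\ge c$ on $[2h,T)\times\T^N\times B_1$. Then~\eqref{eq:duh} gives $f\ge c$ on $[3h,T)\times\T^N\times B_1$.
\end{proof}

It remains to spread this bound. Given $r_0>0$, put $\xi_n=2^{-n-2}$ and $r_{n+1}=\sqrt2(1-\xi_n)r_n$. Since $\sum\xi_n=1/2$,
\begin{equation}\label{eq:rn}
\tfrac12\,r_0\,2^{n/2}\le r_n\le r_0\,2^{n/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:c}]
Take $r_0=1$ and $t_n=(1-2^{-n-1})\tau$. Consider the statement
\begin{equation}\tag{$H_n$}
f\ge e^{-M_n}\quad\text{on }[t_n,T)\times\T^N\times B_{r_n}.
\end{equation}
Proposition~\ref{prop:ball} gives $(H_0)$. If $(H_n)$ holds, Lemma~\ref{lem:spread} gives $Q^+\ge c\,\xi_n^{N+2}e^{-2M_n}$ on $[t_n,T)\times\T^N\times B_{r_{n+1}}$. Apply~\eqref{eq:duh} over a time interval of length $t_{n+1}-t_n=2^{-n-2}\tau$. The exponential factor is at least $c$, by~\eqref{eq:rn}. So $(H_{n+1})$ holds with
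\[
M_{n+1}=2M_n+C(n+1).
\]
Dividing by $2^{n+1}$ and summing gives $M_n\le C2^n$. Given $v$, take the least $n\ge2$ with $|v|<r_n$. Then $2^n\le C\jv^2$, so $f(t,x,v)\ge e^{-C\jv^2}$ for $t\ge\tau$.
\end{proof}

\Remark
If $(H_n)$ holds almost everywhere, the bound on $Q^+$ holds for almost every $(s,y)$ and \emph{every} $v\in B_{r_{n+1}}$. So $(H_{n+1})$ holds for every $t$ and almost every $(x,v)$.

Suppose now that the equation holds on every characteristic. For fixed $(t,x)$, the preimage of a null set under $(s,v)\mapsto(s,x-(t-s)v)$ is null. So $(H_{n+1})$ holds for every $(t,x)$ and almost every $v$. The next bound on $Q^+$ then holds at every point, and so does $(H_{n+2})$. This is why we took $n\ge2$.

\section{Proof of the lower bound in the non-cutoff case}\label{sec:nc}

\begin{definition}\label{def:nc}
For $0\le\nu<2$, a measurable $f\ge0$ is a mild solution if, for each $\var\in(0,\pi/4)$, we have $Df=Q^+_\var+Q^1_\var-(L_\var-S_\var)f$ on almost every characteristic.
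\end{definition}

In~\cite{M} this is required for small $\var$. By~\eqref{eq:split} it is the same equation for every $\var$.

\begin{proposition}\label{prop:seed}
There is a constant $\delta\in(0,\tau/4]$ with the following property. For almost every $(t_0,x_0)\in[\tau,T)\times\T^N$ there is $m\in B_{R_0}$ such that $f(t,x,v)\ge\ell/2$ for almost all $(t,x,v)$ with $|t-t_0|+|x-x_0|<\delta$ and $|v-m|<\delta$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nc} with $\var=1/3$, $f$ is $C$-Lipschitz along characteristics with $|v|\le R_0+2$. By~\eqref{eq:reg} it is $C$-Lipschitz in $v$. Let $t>\tau/2$, $|v|<R_0+1$ and $|z|\le h\le\tau/2$. Each move of the path
\begin{multline*}
(t,x,v)\to(t-h,x-hv,v)\to(t-h,x-hv,v+z)\\
\to(t,x+hz,v+z)\to(t,x+hz,v)
\end{multline*}
changes $f$ by at most $Ch$. So $f$ is $\frac12$-H\"older in $x$. Following a characteristic, it is then also $\frac12$-H\"older in $t$.

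These bounds hold almost everywhere for each fixed increment. Hence, by mollification, $f$ agrees almost everywhere on $(\tau/2,T)\times\T^N\times B_{R_0+1}$ with a function of $C^{1/2}$ norm at most $C$. By Lemma~\ref{lem:hyd}, for almost every $(t_0,x_0)$ this function is at least $\ell$ at some $m\in B_{R_0}$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nc}]
Fix $t_0,x_0,m$ as in Proposition~\ref{prop:seed}. Take the radii $r_n$ of~\eqref{eq:rn} with $r_0=\delta$, and put
\[
\Omega_n=\big\{(t,x):\ t<T,\ |t-t_0|+|x-x_0|<\tfrac12(1+2^{-n})\delta\big\}.
\]
We prove by induction that $f\ge e^{-M_n}$ on $\Omega_n\times B(m,r_n)$, with $M_n\ge1$. The case $n=0$ is Proposition~\ref{prop:seed}.

Assume the bound at rank $n$. On $B(m,r_{n+1})$ we have $1+|v|\le V_n:=(R_0+3)2^n$. By Lemma~\ref{lem:spread}, for all $\var<\pi/4$,
\[
Q^+_\var\ge q_n:=e^{-2M_n-C(n+1)}\quad\text{on }\Omega_n\times B(m,r_{n+1}).
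\]
Define $\var_n$ by $\var_n^{2-\nu}=e^{-2M_n-C'(n+1)}$. For a large constant $C'$ we have $\var_n\le1/3$, and $|Q^1_{\var_n}|\le q_n/2$ on the same set by Lemma~\ref{lem:nc}.

From a point of $\Omega_{n+1}\times B(m,r_{n+1})$, follow the characteristic backwards for the time
\[
h_n=\frac{\delta\,2^{-n-2}}{V_n\,\lambda(\var_n)} .
\]
Since $\lambda(\var_n)\ge1$, its $(t,x)$ component stays in $\Omega_n$. Along it the source $Q^+_{\var_n}+Q^1_{\var_n}$ is at least $q_n/2$, and $h_n(L_{\var_n}+|S_{\var_n}|)\le C$. The Duhamel formula over this time interval gives $f\ge c\,h_nq_n$. This is the bound at rank $n+1$, with
\[
M_{n+1}=2M_n+\log\lambda(\var_n)+C(n+1).
\]

Put $\kappa=2+\frac{2\nu}{2-\nu}$. If $\nu>0$, the recursion gives $M_{n+1}\le\kappa M_n+C(n+1)$, so $M_n\le C\kappa^n$. If $\nu=0$, it gives $M_{n+1}\le2M_n+\log M_n+C(n+1)$. This implies first $M_n\le C3^n$, hence $\log M_n\le C(n+1)$, and then $M_n\le C2^n=C\kappa^n$.

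Given $v$, take the least $n\ge2$ with $|v-m|<r_n$. Then $2^{n/2}\le C\jv$, so $\kappa^n\le C\jv^K$. Therefore $f\ge e^{-C\jv^K}$ whenever $|t-t_0|+|x-x_0|<\delta/2$. Countably many such neighbourhoods cover $[\tau,T)\times\T^N$, and the constants are the same for all of them. Null sets are handled by the remark at the end of Section~\ref{sec:c}.
\end{proof}

\end{document}
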